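\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\id}{\mathrm{id}}

\title[Self-dual planes without polarities]{On self-dual finite projective planes without polarities and on the number of absolute points}
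\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polarities of finite projective planes were studied by Baer in 1946, and those of semifield planes by Ganley in 1972. A plane with a polarity is isomorphic to its dual. The converse is known to fail for infinite planes and for general finite incidence structures but, as far as we know, it had not been decided for finite planes. Moreover, all the polarities of planes of order $N$ that we know from the literature have $N+1$, $N^{5/4}+1$ or $N^{3/2}+1$ absolute points.

We show that a self-dual finite projective plane need not have a polarity. A self-dual semifield plane of order $p^m$ without polarities exists precisely when $p$ is odd and $m\ge4$ is even, or $p=2$ and $m\ge8$ is divisible by $4$. In each characteristic, the least order of a duality can be any power of $2$ greater than $1$. We also obtain polarities with $N^{5/4\pm1/(4s)}+1$ absolute points for every odd $s\ge3$. The main tool is the argument with which Santonastaso and Zhou recover the variable of a skew polynomial ring from a cyclic semifield, applied here to anti-automorphisms.
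\end{abstract}

\maketitle

\section{Introduction}

A \emph{duality} of a projective plane is a permutation of its points and lines that exchanges the two kinds of objects and preserves incidence. A plane with a duality is \emph{self-dual}, and a duality of order two is a \emph{polarity}. Thus a finite plane is self-dual when its incidence matrix can be turned into its transpose by permuting rows and columns. It has a polarity when the matrix can be made symmetric in this way.

A point is \emph{absolute} for a polarity if it lies on its image. Baer \cite{Baer} proved that a polarity of a plane of order $N$ has at least $N+1$ absolute points, and Seib \cite{Seib} proved that it has at most $N^{3/2}+1$. Polarities attaining these bounds are called \emph{orthogonal} and \emph{unitary}, and finite Desarguesian planes have no others. Ganley \cite{Ganley} studied the polarities of semifield planes. He showed that the orthogonal ones come from commutative semifields, and he found polarities with $N^{5/4}+1$ absolute points. See \cite[Chapter XII]{HP} for the classical theory.

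For several kinds of structures, self-duality is known to be weaker than the existence of a polarity. Morandi, Sethuraman and Tignol \cite{MST} constructed division rings that have an anti-automorphism but no involution, and these coordinatize infinite self-dual planes without polarities. By Wedderburn's theorem there is no finite example of this kind. Brouwer, Cameron, Haemers and Preece \cite{BCHP} showed that the smallest self-dual incidence structures without polarities have seven points; these are not projective planes.

Our main examples come from skew polynomials. Let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$, let $R=\F_{q^n}[X;\sigma]$, and let $F\in\F_q[Y]$ be monic and irreducible of degree $s$, where $n,s\ge2$. The ring $R_F=R/RF(X^n)$ is a matrix ring over the field $\E=\F_q(u)\cong\F_{q^s}$, where $u$ is the class of $X^n$. The classes of degree less than $s$ form the spread set $\cS_F$ of a \emph{cyclic semifield} \cite{Petit,JJ,Sheekey}. Santonastaso and Zhou \cite{SZ} recently classified these semifields up to isotopy. Their key observation is that the spread set remembers the variable $X$: among the semilinear elements $b$ of $R_F$ of the appropriate type, only the scalar multiples of $X^{\pm1}$ make $\cS_F\cap\cS_Fb$ a hyperplane of $\cS_F$. Dualities and polarities are not considered in \cite{SZ}.

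\subsection{Our contribution}
We answer the following two questions, for which we know of no earlier answer.
\begin{enumerate}[label=(\Roman*)]
\item Does every self-dual finite projective plane have a polarity?
\item Does every polarity of a plane of order $N$ have $N+1$, $N^{5/4}+1$ or $N^{3/2}+1$ absolute points?
\end{enumerate}
Both answers are negative. For the first question we find all the orders of semifield counterexamples.

\begin{theorem}\label{thm:A}
Let $p$ be a prime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a self-dual semifield plane of order $p^m$ without polarities if and only if either $p$ is odd, $m$ is even and $m\ge4$, or $p=2$, $4\mid m$ and $m\ge8$.
\item For every $j\ge1$ there are infinitely many self-dual semifield planes of characteristic $p$ in which the least order of a duality is $2^j$.
\end{enumerate}
\end{theorem}

In particular, the smallest semifield counterexample to (I) has order $81$, and the smallest one of even order has order $256$.

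In Section~\ref{sec:prelim} we attach to $\cS_F$ a semifield plane $\Pi_F$ of order $N=q^{ns}$. Its dualities correspond to certain anti-automorphisms of $R_F$, and the argument of \cite{SZ} determines all of these. This gives a complete answer for the planes $\Pi_F$, which depends on whether $n>2$ or $n=2$.

\begin{theorem}\label{thm:B}
Let $n>2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The plane $\Pi_F$ is self-dual if and only if $u\rho(u)\in\F_q$ for some $\rho\in\Aut(\E)$.
\item The plane $\Pi_F$ has a polarity if and only if $n$ is odd, $q^s$ is a square $Q^2$, and $(\mu u)^{Q+1}=1$ for some $\mu\in\F_q^\times$.
\item Every polarity of $\Pi_F$ is unitary.
\end{enumerate}
\end{theorem}

For each odd $p$ and infinitely many powers $N$ of $p$, this yields $N^{1/6-o(1)}$ pairwise non-isomorphic self-dual planes of order $N$ without polarities (Corollary~\ref{cor:count}).

\begin{theorem}\label{thm:C}
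Let $n=2$. Every polarity of $\Pi_F$ has
\[
q^{2s+\lfloor s/2\rfloor}+1\qquad\text{or}\qquad q^{2s+\lceil s/2\rceil}+1
\]
absolute points, and both numbers occur.
\end{theorem}

For even $s$ both numbers equal Ganley's value $N^{5/4}+1$. For odd $s$ they are
\[
N^{\frac54-\frac1{4s}}+1\qquad\text{and}\qquad N^{\frac54+\frac1{4s}}+1 .
\]
Hence infinitely many exponents occur in every characteristic, beginning with $7/6$ and $4/3$. We do not determine all possible numbers of absolute points. Also, the non-existence part of Theorem~\ref{thm:A}(i) concerns semifield planes only.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} recalls semifield planes and skew polynomial rings. Section~\ref{sec:dictionary} translates dualities of $\Pi_F$ into anti-automorphisms of $R_F$, and Section~\ref{sec:structure} determines the anti-automorphisms that arise. Section~\ref{sec:dualities} contains the criteria for self-duality and for polarities, the least order of a duality, and the count of examples. Section~\ref{sec:orders} proves Theorem~\ref{thm:A}(i), and Section~\ref{sec:absolute} counts absolute points.

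\section{Preliminaries on Semifield Planes and Skew Polynomial Rings}\label{sec:prelim}

\subsection{Semifield planes and their dualities}
Let $V$ and $C$ be $\F_p$-spaces of the same dimension $m$, and put $N=p^m$. A \textbf{multiplication} will mean a biadditive map $\star:V\times V\to C$ such that $v\star w\ne0$ whenever $v,w\neq0$. Its \textbf{semifield plane} $\Pi$ has points $(v,y)$, $(w)$, $(\infty)$ and lines $[w,z]$, $[v]$, $[\infty]$, where $v,w\in V$ and $y,z\in C$. We have
\[
(v,y)\in[w,z]\iff y+z=v\star w,
\]
and the remaining incidences are
\[
(v,y)\in[v],\qquad (w)\in[w,z],\qquad (w)\in[\infty],\qquad(\infty)\in[v],\qquad(\infty)\in[\infty].
\]
This is a projective plane of order $N$. Flags of the form $((v,y),[w,z])$ are called \textbf{affine}.

We use two classical facts; see \cite{Albert60}, \cite{Knuth} and \cite[Chapters VI and VIII]{HP}. First, two semifield planes are isomorphic if and only if their multiplications are \textbf{isotopic}, that is, differ by additive bijections applied to the two arguments and to the value. In particular, $\Pi$ is Desarguesian if and only if $\star$ is isotopic to the multiplication of a field. Second, if $\Pi$ is not Desarguesian, then $[\infty]$ is its only translation line and $(\infty)$ is its only translation point.

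An \textbf{anti-autotopism} of $\star$ is a triple $(f,g,h)\in\GL(V)\times\GL(V)\times\GL(C)$ such that
\[
h(v\star w)=gw\star fv\qquad\text{for all }v,w\in V.
\]
It defines a duality by $(v,y)\mapsto[fv,hy]$ and $[w,z]\mapsto(gw,hz)$. We call such dualities \textbf{standard}. The square of this duality maps $(v,y)$ to $(gfv,h^2y)$. Since $h^2(v\star w)=gfv\star fgw$ and $fg$ is conjugate to $gf$, the duality has order
\begin{equation}\label{eq:order}
2\,\ord(gf)=2\,\ord(fg).
\end{equation}
The following reduction is well known in substance, see \cite{Knuth,Ganley}. We prove it in the form that we need.

\begin{proposition}\label{prop:standard}
Assume that $\Pi$ is not Desarguesian.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every duality $\delta$ of $\Pi$ there is a standard duality whose order divides that of $\delta$.
\item Every polarity of $\Pi$ is conjugate under a collineation to a standard polarity.
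\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the group of all collineations and dualities. It preserves the flag $((\infty),[\infty])$. So it normalizes the group $U$ generated by the elations with axis $[\infty]$ and the elations with center $(\infty)$. The elements of $U$ are the maps
\[
(v,y)\mapsto(v+v_0,\ y+v\star w_0+y_0),\qquad [w,z]\mapsto[w+w_0,\ z+v_0\star(w+w_0)-y_0].
\]
Hence $U$ is regular on the affine flags, and $G=U\rtimes G_0$, where $G_0$ is the stabilizer of the flag $((0,0),[0,0])$.

We claim that every duality in $G_0$ is standard. Such a duality exchanges $(\infty)$ with $[\infty]$ and $(0,0)$ with $[0,0]$, and hence $(0)$ with $[0]$. Two points $(v,y)$, $(v',y')$ have the same first coordinate when they are collinear with $(\infty)$, and the same second coordinate when they are collinear with $(0)$. The dual statement holds for lines. Therefore the duality has the form
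\[
(v,y)\mapsto[f(v),h(y)],\qquad[w,z]\mapsto(g(w),h'(z))
\]
for bijections $f,g,h,h'$ fixing $0$, and
\[
h(y)+h'(v\star w-y)=g(w)\star f(v)\qquad\text{for all }v,w,y .
\]
Taking $y=v\star w$ and $y=0$ gives $h(v\star w)=g(w)\star f(v)=h'(v\star w)$. Thus $h'=h$, and the displayed identity says that $h$ is additive. Then $f$ and $g$ are additive too, which proves the claim.

For (i), take the image of $\delta$ under the projection $G\to G_0$. For (ii), Baer's bound gives an absolute point $P\ne(\infty)$. An absolute line contains only one absolute point, so $P\notin[\infty]$. Thus $P$ and its image form an affine flag preserved by the polarity, and a conjugate of the polarity under $U$ lies in $G_0$.
\end{proof}

\begin{corollary}\label{cor:standard}
A semifield plane is self-dual if and only if its multiplication has an anti-autotopism. It has a polarity if and only if there is an anti-autotopism with $gf=1$.
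\end{corollary}

\begin{proof}
In the non-Desarguesian case, apply Proposition~\ref{prop:standard} and \eqref{eq:order}. In the Desarguesian case, $v\star w=\chi(\phi_1v\cdot\phi_2w)$ for a field multiplication and additive bijections $\chi,\phi_1,\phi_2$. Then $(\phi_2^{-1}\phi_1,\phi_1^{-1}\phi_2,1)$ is an anti-autotopism, so all four conditions hold.
\end{proof}

\subsection{Skew polynomial rings}
Let $q$ be a power of $p$, let $n,s\ge2$, and put $\K=\F_{q^n}$. Let $\sigma$ generate $\Gal(\K/\F_q)$, and write $\Nm$ for the norm from $\K$ to $\F_q$. The ring $R=\K[X;\sigma]$ is generated by $\K$ and $X$ subject to $X\alpha=\sigma(\alpha)X$ for $\alpha\in\K$.

Fix a monic irreducible $F\in\F_q[Y]$ of degree $s$, and put $R_F=R/RF(X^n)$. We denote the class of $X$ again by $X$, and set $u=X^n$. Then $1,X,\dots,X^{ns-1}$ is a left $\K$-basis of $R_F$. The center of $R_F$ is the field $\E=\F_q(u)$ of order $q^s$, we have $\K\cap\E=\F_q$, and $R_F\cong M_n(\E)$ as an $\E$-algebra; see \cite{Sheekey} or \cite[Section 2]{SZ}. We fix such an isomorphism and let $R_F$ act on $V=\E^n$. As $u\neq0$, the element $X$ is invertible. Put
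\[
\cS=\cS_F:=\K+\K X+\dots+\K X^{s-1}.
\]
Since $s\ge2$, the set $\cS$ generates the ring $R_F$.

The space $V$ has dimension $s$ over $\K$ and is a simple $R_F$-module. In other words, $X$ acts on it as an irreducible $\sigma$-semilinear map. If $a\in\cS$ has degree $d\geq1$ and $av=0$, then the $\K$-span of $v,Xv,\dots,X^{d-1}v$ is a proper submodule, so $v=0$. Hence every nonzero element of $\cS$ is invertible. As $|\cS|=|V|$, it follows that $\cS w=V$ for every $w\ne0$.

\subsection{The planes $\Pi_F$}
Let $\Tr$ be the trace from $\E$ to $\F_p$, and equip $V$ with the nondegenerate symmetric $\F_p$-bilinear form $\langle v,w\rangle=\Tr(v^\top w)$. We write $x^\top$ for the adjoint of $x\in\End_{\F_p}(V)$. On $M_n(\E)$ this is the usual transpose. Let $C$ be the $\F_p$-dual of $\cS$, and define $\star:V\times V\to C$ by
\begin{equation}\label{eq:star}
(v\star w)(a)=\langle v,aw\rangle\qquad(a\in\cS).
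\end{equation}
This is a multiplication, because $\cS w=V$ for $w\ne0$. It is one of the Knuth derivatives \cite{Knuth} of the cyclic semifield with spread set $\cS$. We denote its plane by $\Pi_F$.

The plane $\Pi_F$ is not Desarguesian. Otherwise $\cS=x\LL y$ for a field $\LL\subseteq\End_{\F_p}(V)$ and invertible $x,y$. Since $1\in\cS$, this would give $\cS=y^{-1}\LL y$, whereas $X$ does not commute with $\K$.

\section{Dualities and the Skew-Polynomial Framework}\label{sec:dictionary}

We now express the anti-autotopisms of \eqref{eq:star} inside the ring $R_F$. For $g\in\GL_{\F_p}(V)$, put
\[
\theta_g(x)=g^{-1}x^\top g,\qquad e_g=g^{-1}g^\top .
\]
Then $\theta_g$ is an anti-automorphism of $\End_{\F_p}(V)$, and
\begin{equation}\label{eq:eg}
\theta_g^2(x)=e_gxe_g^{-1},\qquad\theta_g(e_g)=e_g^{-1}.
\end{equation}

\begin{lemma}\label{lem:realize}
Let $\theta$ be a ring anti-automorphism of $R_F$, and let $\rho=\theta|_{\E}$.
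\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $g\in\GL_{\F_p}(V)$ such that $\theta_g$ restricts to $\theta$.
\item Suppose that $\rho\ne\id$, and that $d\in R_F^\times$ satisfies $\theta(d)=d^{-1}$ and $\theta^2(x)=dxd^{-1}$ for all $x\in R_F$. Then $g$ can be chosen with $e_g=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ act on $V$ coordinatewise. The map $x\mapsto\rho x^\top\rho^{-1}$ is an anti-automorphism of $M_n(\E)$ that induces $\rho$ on $\E$. By the Skolem--Noether theorem, $\theta(x)=z\rho x^\top\rho^{-1}z^{-1}$ for some $z\in R_F^\times$. Thus $g=(z\rho)^{-1}$ proves (i).

In (ii), the automorphism $\rho$ has order two. By \eqref{eq:eg}, the element $\epsilon=d^{-1}e_g$ centralizes $M_n(\E)$, so $\epsilon\in\E^\times$. Moreover $\rho(\epsilon)=e_g^{-1}d=\epsilon^{-1}$. Replacing $g$ by $g\mu$ with $\mu\in\E^\times$ does not change the restriction of $\theta_g$ to $R_F$, and it multiplies $e_g$ by $\mu^{-1}\rho(\mu)$. By Hilbert's Theorem 90 we can therefore arrange that $\epsilon=1$.
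\end{proof}

\begin{definition}
A \textbf{dual pair} $(\theta,c)$ consists of a ring anti-automorphism $\theta$ of $R_F$ and an element $c\in R_F^\times$ such that $c\,\theta(\cS)=\cS$. It is \textbf{involutory} if
\[
\theta(c)=c^{-1}\qquad\text{and}\qquad\theta^2(x)=c^{-1}xc\quad\text{for all }x\in R_F .
\]
\end{definition}

\begin{proposition}\label{prop:dictionary}
Let $f,g\in\GL_{\F_p}(V)$, and put $c=f^\top g$. The pair $(f,g)$ extends to an anti-autotopism $(f,g,h)$ of \eqref{eq:star} if and only if $c\,\theta_g(\cS)=\cS$. In this case the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\theta_g$ restricts to an anti-automorphism $\theta$ of $R_F$, and $(\theta,c)$ is a dual pair. The map $h$ is dual to the map $a\mapsto c\,\theta(a)$ on $\cS$.
\item We have $fg=e_g^{-1}\theta(c)$. Hence $(fg)^{-1}x(fg)=\theta(c)^{-1}\theta^2(x)\theta(c)$ for all $x\in R_F$.
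\item If $fg=1$, then $(\theta,c)$ is involutory.
\end{enumerate}
Conversely, every dual pair comes from an anti-autotopism, and every involutory dual pair with $\theta|_{\E}\ne\id$ comes from one with $fg=1$.
\end{proposition}

\begin{proof}
For $a\in\cS$ we have
\[
(gw\star fv)(a)=\langle gw,afv\rangle=\langle v,f^\top a^\top gw\rangle=\langle v,c\,\theta_g(a)w\rangle .
\]
If $h\in\GL(C)$ is dual to the bijection $a\mapsto a'$ of $\cS$, then $h(v\star w)(a)=\langle v,a'w\rangle$. So $(f,g,h)$ is an anti-autotopism exactly when $a'=c\,\theta_g(a)$ for all $a\in\cS$. This proves the first assertion.

Taking $a=1$ gives $c\in\cS$, so $\theta_g(\cS)=c^{-1}\cS\subseteq R_F$. As $\cS$ generates $R_F$, we obtain (i). Next, $\theta(c)=g^{-1}g^\top fg=e_gfg$, which together with \eqref{eq:eg} gives (ii). If $fg=1$, then $c=(g^\top)^{-1}g=e_g^{-1}$, and (iii) follows from \eqref{eq:eg}.

Given a dual pair, choose $g$ by Lemma~\ref{lem:realize}(i) and put $f=(cg^{-1})^\top$. If the pair is involutory and $\theta|_\E\ne\id$, then Lemma~\ref{lem:realize}(ii) allows us to take $e_g=c^{-1}$. This gives $f=g^{-1}$.
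\end{proof}

\section{Structural results on $R_F$ and $\cS_F$}\label{sec:structure}

This section determines the dual pairs. For $t\in\mathbb Z/n\mathbb Z$, let
\[
R_t=\{x\in R_F: x\alpha=\sigma^t(\alpha)x\text{ for all }\alpha\in\K\}.
\]
Comparing coefficients shows that $R_t$ is the left $\K$-span of the powers $X^i$ with $i\equiv t\pmod n$. Hence $R_F=\bigoplus_tR_t$. All dimensions in this section are left dimensions over $\K$. The first lemma is the usual computation of the idealisers of $\cS$.

\begin{lemma}\label{lem:idealiser}
If $b\in R_F$ satisfies $\cS b\subseteq\cS$ or $b\cS\subseteq\cS$, then $b\in\K$.
\end{lemma}

\begin{proof}
Since $1\in\cS$, we have $b\in\cS$. Let $b\neq0$ have degree $d$. As $d+s-1<ns$, both $X^{s-1}b$ and $bX^{s-1}$ have degree $d+s-1$. One of them lies in $\cS$, so $d=0$.
\end{proof}

The next lemma and its proof are adapted from \cite[Sections 4 and 5]{SZ}. Similar arguments recognize geometric progressions in the linear version of Vosper's theorem \cite{BSZ}.

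\begin{lemma}\label{lem:recognition}
Let $b\in R_{-1}$ be invertible, and assume that $\dim(\cS+\cS b)=s+1$. Then $b\in\K^\times X^{-1}$, or $n=2$ and $b\in\K^\times X$.
\end{lemma}

\begin{proof}
Put $W=\K+\K b$ and $U_i=W+XW+\dots+X^iW$. Then $\dim U_0=2$ and $U_{s-1}=\cS+\cS b$, and we have $U_{i+1}=U_i+XU_i$. If $U_{i+1}=U_i$ for some $i\le s-2$, then $U_i$ is a left ideal containing $1$. This is impossible, since $\dim U_i\le s+1<ns$. So the dimension grows at each of the $s-1$ steps from $2$ to $s+1$, and therefore $\dim U_1=3$.

Thus there is a nontrivial relation
\[
\alpha_0+\alpha_1Xb+\alpha_2X+\alpha_3b=0\qquad(\alpha_i\in\K).
\]
Here $1,Xb\in R_0$, while $X\in R_1$ and $b\in R_{-1}$. It follows that $\alpha_0+\alpha_1Xb=0$ and $\alpha_2X+\alpha_3b=0$. If the first of these relations is nontrivial, then $b\in\K^\times X^{-1}$. If the second is nontrivial, then $b\in\K^\times X$, and $R_1\cap R_{-1}\ne0$ forces $n=2$.
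\end{proof}

\begin{theorem}\label{thm:pairs}
Let $(\theta,c)$ be a dual pair. Then $\theta(\K)=\K$, and the automorphisms $\tau=\theta|_\K$ and $\rho=\theta|_\E$ agree on $\F_q$. Moreover, one of the following holds for some $\gamma\in\K^\times$:
\begin{itemize}
\item[$(-)$] $\theta(X)=\gamma X^{-1}$, $c\in\K^\times X^{s-1}$ and $\rho(u)=\Nm(\gamma)u^{-1}$;
\item[$(+)$] $n=2$, $\theta(X)=\gamma X$, $c\in\K^\times$ and $\rho(u)=\Nm(\gamma)u$.
\end{itemize}
Conversely, let $\tau\in\Aut(\K)$ and $\rho\in\Aut(\E)$ agree on $\F_q$, and let $\gamma\in\K^\times$ satisfy $\Nm(\gamma)=u\rho(u)$. Then there is a dual pair $(\theta,X^{s-1})$ with $\theta|_\K=\tau$, $\theta|_\E=\rho$ and $\theta(X)=\gamma X^{-1}$.
\end{theorem}

\begin{proof}
We have $\theta(\cS)=c^{-1}\cS$. Applying $\theta$ to $\K\cS=\cS$ gives $\cS\,\theta(\K)=\cS$, so $\theta(\K)=\K$ by Lemma~\ref{lem:idealiser}.

Put $b=\theta(X)$. Applying $\theta$ to $X\alpha=\sigma(\alpha)X$ gives $\tau(\alpha)b=b\,\sigma(\tau(\alpha))$, so $b\in R_{-1}$. Also
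\[
\theta(\cS+X\cS)=c^{-1}(\cS+\cS b),
\]
and $\cS+X\cS$ has $|\K|^{s+1}$ elements. Hence Lemma~\ref{lem:recognition} applies to $b$.

If $b=\gamma X^{-1}$, then $\rho(u)=b^n=\Nm(\gamma)u^{-1}$ and $\theta(\cS)=X^{1-s}\cS$. Lemma~\ref{lem:idealiser} then gives $cX^{1-s}\in\K$. If $n=2$ and $b=\gamma X$, then $\rho(u)=\Nm(\gamma)u$ and $\theta(\cS)=\cS$, so $c\in\K$.

For the converse, note that $\gamma X^{-1}\in R_{-1}$. So the assignments $\alpha\mapsto\tau(\alpha)$ and $X\mapsto\gamma X^{-1}$ define an anti-homomorphism $R\to R_F$. It sends $X^n$ to $\Nm(\gamma)u^{-1}=\rho(u)$, and hence $F(X^n)$ to $\rho(F(u))=0$. As $R_F$ is a finite simple ring, the induced map $\theta:R_F\to R_F$ is bijective. Finally, $\theta(\cS)=X^{1-s}\cS$.
\end{proof}

We say that a dual pair has \textbf{type $(-)$} or \textbf{type $(+)$} accordingly. The map with $\tau=\id$ and $\gamma=1$ appears in \cite{GSS}. It is used in \cite{SZ2}, with a normalization like that of Lemma~\ref{lem:realize}(ii), to construct Hermitian rank-metric codes.

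\section{Self-duality and polarities}\label{sec:dualities}

\subsection{The two criteria}
There are two obstructions to the existence of an involutory pair of type $(-)$. One is a norm condition on $u$, and the other is the parity of $n$.

\begin{lemma}\label{lem:obstruction}
Let $n\ge2$, and let $(\theta,c)$ be an involutory dual pair of type $(-)$. Then $u\rho(u)=\mu\rho(\mu)$ for some $\mu\in\F_q^\times$, the automorphism $\rho$ has order two, and $n$ is odd.
\end{lemma}

\begin{proof}
Write $c=\alpha X^{s-1}$, and put $\lambda=u\rho(u)=\Nm(\gamma)$. Restricting $\theta^2(x)=c^{-1}xc$ to $\E$ and to $\K$ gives
\begin{equation}\label{eq:squares}
\rho^2=\id,\qquad\tau^2=\sigma^{1-s}.
\end{equation}
In particular $\rho(\lambda)=\lambda$. Let $H$ be the group $\{\mu\rho(\mu):\mu\in\F_q^\times\}$, which therefore contains $\lambda^2$. We have
\[
1=\theta(c)c=(\gamma X^{-1})^{s-1}\tau(\alpha)\alpha X^{s-1}=\gamma\,\sigma^{-1}(\gamma)\cdots\sigma^{2-s}(\gamma)\cdot\sigma^{1-s}\bigl(\alpha\tau(\alpha)\bigr).
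\]
Taking norms gives $\lambda^{s-1}\Nm(\alpha)\rho(\Nm(\alpha))=1$, so $\lambda^{s-1}\in H$.

\smallskip\noindent\textbf{Case 1: $s$ is even.}
Since $\lambda^2$ and $\lambda^{s-1}$ lie in $H$, so does $\lambda$. If $\rho=\id$, this gives $u^2=\mu^2$ with $\mu\in\F_q$, contrary to $u\notin\F_q$. So $\rho$ is the unique involution of the cyclic group $\Aut(\E)$, and it fixes $\F_q$ pointwise because $s$ is even. Hence $\tau=\sigma^j$ for some $j$. Now \eqref{eq:squares} gives $2j\equiv1-s\pmod n$, so $n$ is odd.

\smallskip\noindent\textbf{Case 2: $s$ is odd.}
Here $u^2\notin\F_q$, so $\rho\ne\id$. As $\Gal(\E/\F_q)$ has odd order, $\rho$ restricts to an involution of $\F_q$. Thus $H$ is the multiplicative group of the fixed field of this involution, and $\lambda\in H$. By \eqref{eq:squares}, the automorphism $\tau\sigma^{(s-1)/2}$ is an involution of $\K$, and it acts nontrivially on $\F_q$. If $n$ were even, the only involution of $\K$ would be $\sigma^{n/2}$, which is trivial on $\F_q$. Hence $n$ is odd.
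\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and (ii)]
Since $n>2$, all dual pairs have type $(-)$. Part (i) follows from Corollary~\ref{cor:standard}, Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:pairs}, because $\Nm$ is surjective and $\rho|_{\F_q}$ extends to $\K$.

If $\Pi_F$ has a polarity, then there is an involutory dual pair, and Lemma~\ref{lem:obstruction} gives the conditions in (ii).

Conversely, assume these conditions, and let $\rho(x)=x^Q$. Choose $\beta\in\K$ with $\Nm(\beta)=\mu$. Replacing $X$ by $\beta X$ leaves $R_F$ and $\cS$ unchanged and replaces $u$ by $\mu u$. So we may assume that $u\rho(u)=1$.

Any extension of $\rho|_{\F_q}$ to $\K$ has its square in $\langle\sigma\rangle$, which is a group of odd order. After multiplying it by a power of $\sigma$, we obtain an extension $\tau$ with $\tau^2=\sigma^{1-s}$. Theorem~\ref{thm:pairs} gives a dual pair $(\theta,c)$ with
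\[
\theta|_\K=\tau,\qquad\theta|_\E=\rho,\qquad\theta(X)=X^{-1},\qquad c=X^{s-1}.
\]
We have $\theta(c)=c^{-1}$, and $\theta^2(x)=c^{-1}xc$ holds for $x=X$ and for $x\in\K$. So the pair is involutory, and Proposition~\ref{prop:dictionary} yields a polarity.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $q=p$, $n>2$ and $s=2t$, and suppose that $u^{p^t+1}$ generates $\F_p^\times$. If $p$ is odd or $n$ is even, then $\Pi_F$ is self-dual and has no polarity.
\end{corollary}

\begin{proof}
The plane is self-dual by Theorem~\ref{thm:B}(i). By Theorem~\ref{thm:B}(ii), a polarity can exist only if $n$ is odd and $\mu^2u^{p^t+1}=1$ for some $\mu\in\F_p^\times$. The second condition fails for odd $p$.
\end{proof}

\subsection{The least order of a duality}
An odd power of a duality is again a duality. So in a self-dual finite plane the least order of a duality is a power of $2$. Write $n_2$ for the largest power of $2$ dividing $n$.

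\begin{proposition}\label{prop:least}
Let $q=p$, let $n>2$, and let $s$ be even. Then the order of every duality of $\Pi_F$ is divisible by $2n_2$. If the multiplicative order of $u$ is an odd divisor of $p^{s/2}+1$, then $\Pi_F$ has a duality of order $2n_2$.
\end{proposition}

\begin{proof}
For the first assertion, Proposition~\ref{prop:standard}(i) allows us to consider only a standard duality $(f,g,h)$. Its dual pair has type $(-)$, so $\theta(c)\in\K^\times X^{1-s}$. By Proposition~\ref{prop:dictionary}(ii), the map $x\mapsto(fg)^{-1}x(fg)$ induces $\sigma^{s-1}\tau^2$ on $\K$. Since $q=p$, we have $\tau\in\langle\sigma\rangle$. Hence $\sigma^{s-1}\tau^2$ is an odd power of $\sigma$, and its order is divisible by $n_2$. The assertion follows from \eqref{eq:order}.

For the second assertion, apply Theorem~\ref{thm:pairs} with $\tau=\id$, $\gamma=1$ and $\rho(x)=x^{p^{s/2}}$. Then $\theta^2=\id$, and Lemma~\ref{lem:realize}(ii) gives $g$ with $e_g=1$. With $c=X^{s-1}$ and $f=(cg^{-1})^\top$, Proposition~\ref{prop:dictionary} yields a standard duality with $fg=X^{1-s}$. Its order divides $2n\,\ord(u)$, and $\ord(u)$ is odd. So a suitable odd power of it has order $2n_2$.
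\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
The number $p^2+1$ exceeds $2$ and is not divisible by $4$, so it has an odd prime divisor. An element $u\in\F_{p^4}$ of that order does not lie in $\F_{p^2}$. Apply Proposition~\ref{prop:least} to its minimal polynomial, with $s=4$ and $n=2^{j-1}k$ for any odd $k\ge3$.
\end{proof}

\subsection{Enumerative consequences}
We use the following case of the classification in \cite[Section 5]{SZ}. Let $q=p$ and $n>2$, and fix $\sigma$. If the cyclic semifields with spread sets $\cS_F$ and $\cS_G$ are isotopic, then $G(Y)=\mu^sF(\mu^{-1}Y)$ for some $\mu\in\F_p^\times$.

\begin{corollary}\label{cor:count}
Fix a prime $p$ and an integer $n>2$, with $p$ odd or $n$ even. As $s\to\infty$ through even values, there are at least
\[
(1-o(1))\,\frac{p^{s/2}}{2s}
\]
pairwise non-isomorphic self-dual planes of order $N=p^{ns}$ without polarities. For odd $p$ and $n=3$, this number is $N^{1/6-o(1)}$.
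\end{corollary}

\begin{proof}
Write $s=2t$, and fix a generator $\lambda$ of $\F_p^\times$. The equation $u^{p^t+1}=\lambda$ has $p^t+1$ solutions in $\F_{p^s}$. At most two of them lie in $\F_{p^t}$. For each odd prime $\ell\mid t$, those in $\F_{p^{s/\ell}}$ satisfy $u^{p^{t/\ell}+1}=\lambda$, so there are at most $p^{t/3}+1$ of them. Thus $(1-o(1))p^t$ solutions have degree $s$ over $\F_p$, and Corollary~\ref{cor:examples} applies to each of these.

Suppose that two such solutions $u,u'$, with minimal polynomials $F,G$, give isomorphic planes. The multiplications \eqref{eq:star} are then isotopic, so $\cS_G=x\cS_Fy$ for additive bijections $x,y$. This means that the two cyclic semifields are isotopic. Hence $u'=\mu u^{p^i}$ for some $i$ and some $\mu\in\F_p^\times$. Raising to the power $p^t+1$ gives $\mu^2=1$. So each isomorphism class arises from at most $2s$ solutions.
\end{proof}

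\section{The orders of self-dual semifield planes without polarities}\label{sec:orders}

We now consider arbitrary semifield planes and prove Theorem~\ref{thm:A}(i).

\subsection{Orders for which self-duality forces a polarity}

\begin{lemma}\label{lem:twoelements}
Let $\circ:V\times V\to C$ be a multiplication, with $\dim_{\F_p}V=m$. Let $\phi\in\GL(V)$ and $\chi\in\GL(C)$ satisfy $\chi(v\circ w)=\phi v\circ\phi w$ for all $v,w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p=2$ and $\phi$ has order two, then $\Fix(\phi)$ and $\Fix(\chi)$ have dimension $m/2$.
\item If $m$ is odd and the order of $\phi$ is a power of $2$, then $\phi$ is a scalar in $\F_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $V_0=\Fix(\phi)$ and $C_0=\Fix(\chi)$. As $(\phi-1)^2=0$, we have $\dim V_0\ge m/2$. For $0\ne w\in V_0$, the bijection $v\mapsto v\circ w$ intertwines $\phi$ and $\chi$. Hence $\dim C_0=\dim V_0$, and $v\circ w\in C_0$ only if $v\in V_0$. For a fixed $v\notin V_0$ we thus have $(v\circ V_0)\cap C_0=0$, which gives $2\dim V_0\le m$.

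(ii) Suppose that $\phi$ is not a scalar. Replacing $\phi$ and $\chi$ by suitable powers, we may assume that $\phi$ is not a scalar but $\phi^2=\alpha\in\F_p^\times$. For $p=2$ this contradicts (i). If $\alpha$ is a nonsquare, then $V$ is a vector space over $\F_p[\phi]\cong\F_{p^2}$, so $m$ is even.

Otherwise we rescale $\phi$ and $\chi$ so that $\phi^2=1$ and $\chi^2=1$. Let $V_\pm$ and $C_\pm$ be their eigenspaces; both $V_+$ and $V_-$ are nonzero. Left multiplication by a nonzero element of $V_+$ maps $V_+$ onto $C_+$. Left multiplication by a nonzero element of $V_-$ maps $V_-$ onto $C_+$. So $\dim V_+=\dim V_-$, and again $m$ is even.
\end{proof}

\begin{proposition}\label{prop:forced}
Let $\Pi$ be a self-dual semifield plane of order $p^m$. If $m$ is odd, or if $p=2$ and $m\equiv2\pmod4$, then $\Pi$ has a polarity.
\end{proposition}

\begin{proof}
Take a standard duality and replace it by a suitable odd power, which is again standard. This gives an anti-autotopism $(f,g,h)$ for which the orders of $\phi=gf$ and $h$ are powers of $2$. Put $v\circ w=v\star fw$. Then
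\begin{equation}\label{eq:circ}
h(v\circ w)=\phi w\circ v,\qquad h^2(v\circ w)=\phi v\circ\phi w .
\end{equation}
If $\phi$ is a scalar $\alpha\in\F_p^\times$, then $(f,\alpha^{-1}g,\alpha^{-1}h)$ defines a polarity. By Lemma~\ref{lem:twoelements}(ii), this settles the case of odd $m$.

Now let $p=2$ and $m\equiv2\pmod4$, and suppose that $\phi\ne1$. Choose $k$ such that $\phi^k$ has order two, and put $V_0=\Fix(\phi^k)$ and $C_0=\Fix(h^{2k})$. By Lemma~\ref{lem:twoelements}(i), both spaces have odd dimension $m/2$. They are invariant under $\phi$ and $h$ respectively, and $\circ$ restricts to a multiplication $V_0\times V_0\to C_0$. By Lemma~\ref{lem:twoelements}(ii), $\phi$ is the identity on $V_0$. So \eqref{eq:circ} gives
\[
(1+h)(v\circ w)=v\circ w+w\circ v\qquad(v,w\in V_0).
\]
Let $\ell$ be a linear form on $C_0$. The bilinear form $\ell((1+h)(v\circ w))$ on $V_0$ is alternating. It is nondegenerate unless $\ell$ vanishes on $(1+h)C_0$, because $v\circ V_0=C_0$ for $0\neq v\in V_0$. Since $\dim V_0$ is odd, we conclude that $h$ is the identity on $C_0$. Therefore
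\[
\ker(1+h)^2=\Fix(h^2)\subseteq C_0\subseteq\ker(1+h).
\]
As $1+h$ is nilpotent, it follows that $h=1$. This contradicts $C_0\ne C$. Hence $\phi=1$.
\end{proof}

\subsection{The order $p^4$}
The planes $\Pi_F$ with $n>2$ have order at least $p^6$. For the order $p^4$ we use one of Albert's generalized twisted fields. The monomial shape of $f$ and $g$ below is an instance of his description of their isotopisms \cite{Albert61}, and we include a direct proof. That description also covers twisted fields of larger order, which we do not need.

\begin{proposition}\label{prop:twisted}
Let $p$ be odd, let $\LL=\F_{p^4}$, and let $\eta\in\LL$ have norm $-1$ over $\F_p$. The plane of the multiplication $v\star w=v^pw-\eta vw^p$ on $\LL$ is self-dual and has no polarity.
\end{proposition}

\begin{proof}
There are no zero divisors, since $\eta$ is not a $(p-1)$-th power. Write $x_i=x^{p^i}$ for $x\in\{v,w,\eta\}$, with indices modulo $4$. The monomials $v_iw_j$ form an $\LL$-basis of the biadditive maps $\LL\times\LL\to\LL$. By the rank of such a map we mean the rank of its coefficient matrix. The maps $\ell(v\star w)$ with $\ell\in\End_{\F_p}(\LL)$ form the $\LL$-space $\cB$ with basis
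\[
B_i=v_{i+1}w_i-\eta_iv_iw_{i+1}\qquad(i\in\mathbb Z/4\mathbb Z).
\]
Let $(f,g,h)$ be an anti-autotopism. The substitution $B(v,w)\mapsto B(gw,fv)$ is an $\LL$-linear bijection of $\cB$ that preserves rank.

Up to the order of rows and columns, the matrix of $\sum_i\xi_iB_i$ is the direct sum of
\[
\begin{pmatrix}\xi_0&-\eta_1\xi_1\\-\eta_3\xi_3&\xi_2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-\eta_0\xi_0&\xi_3\\\xi_1&-\eta_2\xi_2\end{pmatrix}.
\]
Its rank is at most two exactly when both blocks are singular. Since $\eta_0\eta_1\eta_2\eta_3\ne1$, this means that $\xi_0\xi_2=\xi_1\xi_3=0$. Thus the elements of rank at most two form the union of the four spaces $\LL B_i+\LL B_{i+1}$. The substitution permutes these spaces, and hence their nonzero intersections $\LL B_i$.

As $w$ varies, the maps $v\mapsto B_i(w,v)$ span $\LL v_i+\LL v_{i+1}$, and so do the maps $v\mapsto B_i(v,w)$. Therefore composition with $f$ permutes the spaces $\LL v_i+\LL v_{i+1}$, and hence the spaces $\LL v_i$. The same holds for $g$. So $fv=av_i$ and $gw=bw_j$ for some $a,b\in\LL^\times$ and some $i,j$, and
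\[
gw\star fv=ab^p\,v_iw_{j+1}-\eta a^pb\,v_{i+1}w_j .
\]
This is a multiple of some $B_k$ if and only if $i=j=k$ and
\begin{equation}\label{eq:twisted}
\eta^{1+p^k}=(b/a)^{p-1}.
\end{equation}
Conversely, every solution of \eqref{eq:twisted} gives an anti-autotopism. There is a solution with $k=0$, because $\eta^2$ has norm $1$. So the plane is self-dual.

Suppose that $gf=1$. Then $k\in\{0,2\}$ and $b=a^{-p^k}$. By \eqref{eq:twisted}, the element $\zeta=\eta a^{p-1}$ satisfies $\zeta^{1+p^k}=1$. For both values of $k$, this implies that $\zeta$ has norm $1$ over $\F_p$. But $\zeta$ has the same norm as $\eta$, a contradiction. By Corollary~\ref{cor:standard}, there is no polarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Assume that $p$ and $m$ satisfy the stated conditions. If $m=4$, use Proposition~\ref{prop:twisted}. If $m\ge6$, use Corollary~\ref{cor:examples} with $s=2$, $n=m/2$ and $u$ a primitive element of $\F_{p^2}$.

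For the converse, Proposition~\ref{prop:forced} leaves only the orders $p^2$ and $16$. Every semifield of order $p^2$ is a field \cite{Knuth}. There are exactly two non-Desarguesian semifield planes of order $16$ \cite{Kleinfeld,Knuth}. They belong to Knuth's multiplications
\begin{align*}
(a,b)\star(x,y)&=(ax+b^2y,\ bx+a^2y+b^2y^2),\\
(a,b)\star(x,y)&=(ax+\omega b^2y,\ bx+a^2y)
\end{align*}
on $\F_4^2$, where $\omega\in\F_4\setminus\F_2$. In both cases the involution $\iota(a,b)=(a,b^2)$ satisfies $\iota(v\star w)=\iota w\star\iota v$. So both planes have a polarity.
\end{proof}

\section{The number of absolute points}\label{sec:absolute}

We return to the planes $\Pi_F$, of order $N=q^{ns}=p^m$. By Proposition~\ref{prop:standard}(ii), it suffices to consider a standard polarity $(f,g,h)$, so that $g=f^{-1}$. Let $(\theta,c)$ be its involutory dual pair. For $a\in\cS$, put $a'=c\,\theta(a)$ and
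\[
\beta_a(v,w)=\langle v,afw\rangle=(v\star fw)(a).
\]
Since $h(v\star fw)=w\star fv$ and $h$ is dual to $a\mapsto a'$, we have
\begin{equation}\label{eq:transpose}
\beta_{a'}(v,w)=\beta_a(w,v).
\end{equation}

\begin{lemma}\label{lem:absolute}
The polarity has $N|\cA|+1$ absolute points, where
\[
\cA=\{a\in\cS:\beta_a(v,v)=0\text{ for all }v\in V\}.
\]
\end{lemma}

\begin{proof}
The only absolute point on $[\infty]$ is $(\infty)$. The point $(v,y)$ is absolute if and only if $y+hy=v\star fv$. Let $\psi$ be a nontrivial additive character of $\F_p$. The number of such pairs $(v,y)$ is
\[
\frac1N\sum_{a\in\cS}\sum_{v\in V}\sum_{y\in C}\psi\bigl(\beta_a(v,v)-y(a+a')\bigr)=\sum_{\substack{a\in\cS\\a'=-a}}\ \sum_{v\in V}\psi(\beta_a(v,v)).
\]
By \eqref{eq:transpose}, the condition $a'=-a$ says that $\beta_a$ is skew-symmetric, and it holds for every $a\in\cA$. Under this condition the map $v\mapsto\beta_a(v,v)$ is additive. So the inner sum equals $N$ if $a\in\cA$, and $0$ otherwise.
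\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
By Lemma~\ref{lem:obstruction}, $\rho$ has order two. For $\mu\in\E$ we have $f\mu f^{-1}=\theta_g(\mu)=\rho(\mu)$. Hence $fw=P\rho(w)$ for some $P\in\GL_n(\E)$. With $H_a=aP$, we get
\[
\beta_a(v,w)=\Tr\bigl(v^\top H_a\,\rho(w)\bigr),
\]
and \eqref{eq:transpose} becomes $H_{a'}=\rho(H_a)^\top$.

Put $\cS^\pm=\{a\in\cS:a'=\pm a\}$. For $a\in\cS^-$, the element $x=v^\top H_a\rho(v)$ satisfies $x+\rho(x)=0$, so $\Tr(x)=0$. Thus $\cA=\cS^-$.

For $a\in\cS^\pm$ we have $\rho(\det H_a)=(\pm1)^n\det H_a$. So on each of $\cS^+$ and $\cS^-$ the determinant takes its values in an $\F_p$-subspace of $\E$ of dimension $m/(2n)$. Its coordinates are $m/(2n)$ forms of degree $n$ over $\F_p$ with no nontrivial common zero. The Chevalley--Warning theorem gives $\dim_{\F_p}\cS^\pm\le m/2$.

On the other hand, the map $a\mapsto a+a'$ has kernel $\cS^-$, and its image lies in $\cS^+$. So the two dimensions add up to at least $m$. Hence $|\cA|=N^{1/2}$, and Lemma~\ref{lem:absolute} gives $N^{3/2}+1$ absolute points.
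\end{proof}

For $n=2$ the opposite happens: every polarity is linear over $\E$.

\begin{lemma}\label{lem:ntwo}
Let $n=2$, and let $(\theta,c)$ be an involutory dual pair. Then it has type $(+)$, with $\tau\in\{\id,\sigma\}$, $\Nm(\gamma)=1$ and $\rho=\id$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:obstruction} excludes type $(-)$. So $c\in\K^\times$ and $\tau^2=\id$, that is, $\tau\in\{\id,\sigma\}$. The conditions $\theta(c)=c^{-1}$ and $\theta^2(X)=c^{-1}Xc$ read
\[
c\,\tau(c)=1,\qquad\gamma\,\sigma(\tau(\gamma))=c^{-1}\sigma(c).
\]
If $\tau=\id$, then $c=\pm1$, and so $\Nm(\gamma)=1$. If $\tau=\sigma$, then $\Nm(c)=1$ and $\gamma=\pm c^{-1}$, so again $\Nm(\gamma)=1$. In both cases $\rho$ fixes $u$ and every element of $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $x\in R_F=M_2(\E)$, put
\[
\bar x=Jx^\top J^{-1}=\operatorname{tr}(x)-x .
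\]
A monic quadratic polynomial over $\E$ that annihilates a noncentral matrix is its characteristic polynomial. Hence $\bar\alpha=\sigma(\alpha)$ for $\alpha\in\K$, and $\bar X=-X$. In particular, the anti-automorphism $x\mapsto\bar x$ preserves $\cS$.

Consider a standard polarity. By Lemma~\ref{lem:ntwo}, the map $g$ is $\E$-linear. Put $d=Jg\in R_F^\times$, so that $\theta(x)=d^{-1}\bar xd$.

If $a\in\cA$, then $\Tr(\mu^2\,v^\top afv)=0$ for all $\mu\in\E$ and $v\in V$. The squares span $\E$ additively, so $v^\top afv=0$ for all $v$, which means that $af\in\E J$. The converse is clear. Therefore
\begin{equation}\label{eq:A}
\cA=\cS\cap\E d .
\end{equation}

The automorphism $x\mapsto d^{-1}xd=\theta(\bar x)$ acts on $\K$ as $\sigma^t$ for some $t\in\{0,1\}$, and it sends $X$ to $-\gamma X$. Since $\Nm(-\gamma)=1$, there is $\kappa\in\K^\times$ with $\kappa^{-1}\sigma(\kappa)=-\gamma$. The map $x\mapsto(X^t\kappa)^{-1}x(X^t\kappa)$ has the same effect on $\K$ and on $X$. Hence $d\in\E^\times X^t\kappa$, and \eqref{eq:A} gives $\cA=(\cS\cap\E X^t)\kappa$.

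The space $\E X^t$ has the $\F_q$-basis $X^{2i+t}$ with $0\le i<s$, and these elements belong to the $\K$-basis $1,X,\dots,X^{2s-1}$ of $R_F$. So $\cS\cap\E X^t$ is spanned over $\F_q$ by those $X^{2i+t}$ with $2i+t<s$. It follows that
\[
|\cA|=\begin{cases}q^{\lceil s/2\rceil},&t=0,\\ q^{\lfloor s/2\rfloor},&t=1.\end{cases}
\]
By Lemma~\ref{lem:absolute}, the number of absolute points is as stated.

It remains to show that both values of $t$ occur. Put $d=X^t$, $g=J^{-1}d$ and $f=g^{-1}$. Then $g^\top=J\bar d$, and so
\[
f^\top a^\top g=-\bar d^{\,-1}\bar a\,d=\pm X^{-t}\bar aX^t\qquad(a\in\cS).
\]
This map preserves $\cS$. By Proposition~\ref{prop:dictionary}, the pair $(f,g)$ defines a polarity, and \eqref{eq:A} gives $\cA=\cS\cap\E X^t$.
\end{proof}

\begin{corollary}
Let $N=p^{2k}$. For every odd divisor $s\ge3$ of $k$ there is a semifield plane of order $N$ that has polarities with $N^{5/4-1/(4s)}+1$ and with $N^{5/4+1/(4s)}+1$ absolute points, and has no orthogonal or unitary polarity. In particular, the number of different counts of absolute points that occur in planes of a given order is unbounded.
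\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:C} with $q=p^{k/s}$.
\end{proof}

\begin{remark}
The smallest instance is $q=2$ and $s=3$. It is a plane of order $64$ whose polarities have $129$ or $257$ absolute points. In the Desarguesian plane of that order the numbers are $65$ and $513$.
\end{remark}

\end{document}
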